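\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cc}{\mathbb C}
\newcommand{\bT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\rac}{\mathrm{ac}}
\newcommand{\rsc}{\mathrm{sc}}
\newcommand{\rpp}{\mathrm{pp}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\im}{\operatorname{Im}}

\title{Non-equilibrium steady states and singular continuous spectrum}
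\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\noindent{\bf Abstract.}
Two free Fermi reservoirs coupled through a finite sample are known to reach a steady state if the one-particle Hamiltonian $h$ has no singular continuous spectrum. Whether they always do has been an open problem. We show that they do not, and that the spectral hypothesis is optimal: every spectral measure with a singular continuous part belongs to a model without a steady state. We describe all possible limit states and give an exact criterion for convergence. Convergence can fail for absolutely continuous reservoirs with integrable correlations. It fails at generic phase for the Fibonacci chain and for every other Sturmian chain. For the supercritical almost Mathieu chain with Diophantine frequency we find a sharp arithmetic transition. If the strong phase resonances lie on one side of the origin, the chain reaches the equilibrium state of the reservoir on that side. If they lie on both sides, there is no steady state.
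\end{quote}

\section{Introduction}

In the electronic black box (EBB) model, a finite sample $\cS$ is attached at time zero to two reservoirs of non-interacting fermions, each in thermal equilibrium. The theory of transport in this model starts from the convergence of the time averaged state to a non-equilibrium steady state (NESS). This convergence was proved by Aschbacher, Jak\v si\'c, Pautrat and Pillet \cite{AJPP}, see also Nenciu \cite{N}, under the hypothesis
\begin{quote}
{\bf (H)} The singular continuous spectrum of the one-particle Hamiltonian $h$ is empty.
\end{quote}
Bruneau, Jak\v si\'c and Pillet \cite[Section 1.1]{BJP} state the existence of the NESS without (H) as an open problem. The same question is raised for the XY chain in \cite[Section 1.4]{JLP}. The program of \cite{BJP,BJLP} aims to read the spectral type of an operator from the behaviour of an open system, and (H) removes one of the three spectral types from the picture. In particular, it excludes leads described by the standard models of one-dimensional quasicrystals.

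This paper solves the problem. The mechanism is the following. A particle in a singular continuous state leaves the sample, and so its occupation number is set by the reservoirs. Unlike a particle in a scattering state, it need not settle in either of them. We show that the probability of finding it on the left is the only quantity that can prevent convergence. We then show that this probability can oscillate in an arbitrary way, and that it does oscillate in the two best known models with singular continuous spectrum.

We first fix the model and then state the results.

\subsection{Setup}

We use the model of \cite{BJP}. The one-particle space is $\fh=\fh_l\oplus\fh_\cS\oplus\fh_r$. It is separable, $\dim\fh_\cS<\infty$, and $1_l,1_\cS,1_r$ are the projections on the three summands. The decoupled Hamiltonian $h_0=h_l\oplus h_\cS\oplus h_r$ is bounded, and the coupled one is
\[
h=h_0+\sum_{a=l,r}\big(|\chi_a\rangle\langle\psi_a|+|\psi_a\rangle\langle\chi_a|\big),
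\qquad \chi_a\in\fh_a,\quad\psi_a\in\fh_\cS .
\]
We write $\nu_a$ for the spectral measure of $h_a$ and $\chi_a$. We make no assumption on its spectral type.

An operator $0\le\varrho\le1$ on $\fh$ is the density of a quasi-free state $\omega_\varrho$ on the gauge invariant CAR algebra over $\fh$:
\begin{equation}\label{det}
\omega_\varrho\big(a^*(f_n)\cdots a^*(f_1)a(g_1)\cdots a(g_n)\big)=\det\{\langle g_i,\varrho f_j\rangle\}.
\end{equation}
The dynamics is $\tau^t(a(f))=a(\ee^{\ii th}f)$. The initial state has density
\[
\varrho=\rho_l(h_l)\oplus1_\cS\oplus\rho_r(h_r),\qquad
\rho_a(E)=\big(1+\ee^{\beta_a(E-\mu_a)}\big)^{-1},\qquad \beta_a>0 .
\]
Throughout, $(\beta_l,\mu_l)\ne(\beta_r,\mu_r)$, so that $\rho_l-\rho_r$ has at most one zero. The state at time $t$ has density $\varrho_t=\ee^{-\ii th}\varrho\,\ee^{\ii th}$. We set
\[
\bar\omega_T=\frac1T\int_0^T\omega_{\varrho_t}\,\dd t
\]
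and, following Ruelle \cite{Ru}, denote by $\Sigma_+$ the set of weak-$*$ limit points of $\bar\omega_T$ as $T\to\infty$. This set is non-empty and closed. We say that \emph{the NESS exists} if it is a single point.

The \emph{chain} with bounded potential $v:\zz\to\rr$ is the model
\[
\fh=\ell^2(\zz),\qquad (hu)(n)=u(n+1)+u(n-1)+v(n)u(n),
\]
in which the sample is the site $0$ and the reservoirs are the half-lines $n<0$ and $n>0$. By the Jordan--Wigner transformation it also describes the XY chain of \cite{JLP} in a transverse field.

We now introduce the candidates for limit states. Let $\fh_\rac,\fh_\rsc,\fh_\rpp$ be the spectral subspaces of $h$, and let $\fh_\rc=\fh_\rac\oplus\fh_\rsc$. Set
\[
P_t=\ee^{-\ii th}1_l\,\ee^{\ii th},
\]
and let $Q_t$ be the compression of $P_t$ to $\fh_\rsc$. The operators $0\le Q\le1$ on $\fh_\rsc$ form a compact metrizable space $\cQ$ in the weak operator topology. Let $\cP\subset\cQ$ consist of those that commute with $h$. If the spectrum is simple, $p\in\cP$ is a function of the energy with values in $[0,1]$.

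Let $w_-$ be the strong limit of $\ee^{\ii th}\ee^{-\ii th_0}1_\rac(h_0)$ as $t\to-\infty$, and let $\varrho_\rac=w_-\varrho\,w_-^*$ on $\fh_\rac$. Let $\varrho_\rpp$ be the compression of $\varrho$ to $\fh_\rpp$. The strong closure $\Gamma$ of the group $\gamma_t=\ee^{\ii th}|_{\fh_\rpp}$ is a compact abelian group, with Haar measure $\dd\gamma$. For $Q\in\cQ$, $\gamma\in\Gamma$ and $p\in\cP$ we put
\[
R(Q,\gamma)=\varrho_\rac\oplus\big(\rho_l(h)Q+\rho_r(h)(1-Q)\big)\oplus\gamma^*\varrho_\rpp\gamma,
\qquad
\omega^p=\int_\Gamma\omega_{R(p,\gamma)}\,\dd\gamma .
\]
Finally, for $c\in[0,1]$, $\omega[c]$ is the quasi-free state of density $c\rho_l(h)+(1-c)\rho_r(h)$. It equals $\omega^c$ if $\fh=\fh_\rsc$. The states $\omega[1]$ and $\omega[0]$ are the equilibrium states of the coupled system at $(\beta_l,\mu_l)$ and at $(\beta_r,\mu_r)$.

\subsection{Results}

The first theorem holds for every EBB model. Let $\PP_T$ be the distribution of $Q_t$ when $t$ is uniformly distributed in $[0,T]$.

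\begin{theorem}\label{structure}
\begin{enumerate}[\rm(1)]
\item Every state in $\Sigma_+$ has the form $\int_\cP\omega^p\,\dd\PP(p)$ for a unique probability measure $\PP$ on $\cP$.
\item Let $T_n\to\infty$. Then $\bar\omega_{T_n}$ converges if and only if $\PP_{T_n}$ converges weakly. In this case $\PP=\lim\PP_{T_n}$ is carried by $\cP$ and $\lim\bar\omega_{T_n}=\int\omega^p\,\dd\PP(p)$.
\end{enumerate}
In particular, the NESS exists if and only if $\PP_T$ has a limit as $T\to\infty$.
\end{theorem}

Under (H) the set $\cP$ is a point, and we recover the result of \cite{AJPP}. Our main result is that (H) cannot be weakened.

\begin{theorem}\label{main}
\begin{enumerate}[\rm(1)]
\item Let $\sigma$ be any compactly supported probability measure on $\rr$ with $\sigma_\rsc\neq0$. There is an EBB model with a one-site sample such that $h$ is unitarily equivalent to multiplication by $E$ on $L^2(\sigma)$ and $\omega^p\in\Sigma_+$ for every $p\in\cP$.
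\item There is an EBB model with a one-site sample such that $h_l$ and $h_r$ have purely absolutely continuous spectrum,
\[
\int_\rr|\langle\chi_a,\ee^{\ii th_a}\chi_a\rangle|\,\dd t<\infty\qquad(a=l,r),
\]
$\fh_\rsc\ne\{0\}$, and $\omega^c\in\Sigma_+$ for every constant $c\in[0,1]$.
\item Let $\mathcal M$ be the space of probability measures on $[0,1]$ with the weak topology. For $\nu_a\in\mathcal M$, let $h_a$ be multiplication by $E$ on $L^2(\nu_a)$ and let $\chi_a=1$. For a residual set of pairs $(\nu_l,\nu_r)$ the NESS does not exist for any sample consisting of a discrete Schr\"odinger operator on $\{0,\dots,M\}$, $M\ge0$, with $\psi_l=\delta_0$ and $\psi_r=\delta_M$.
\end{enumerate}
\end{theorem}

By Part (1), a spectral measure guarantees the existence of the NESS if and only if it has no singular continuous part. Otherwise all the states $\omega^p$ can be limit points of a single trajectory. Part (2) shows that mixing of the reservoirs, even with integrable correlations, does not help. Part (3) shows that the failure can persist for all the samples studied in \cite{BJP} at once.

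The models of Theorem \ref{main} are constructed for the purpose. We now turn to two given families. Let $\bT=\rr/\zz$. The Sturmian potentials are
\[
v_\theta(n)=\lambda\big(\lfloor(n+1)\alpha+\theta\rfloor-\lfloor n\alpha+\theta\rfloor\big),\qquad\theta\in\bT,
\]
where $\lambda\ne0$ and $\alpha\in\,]0,1[$ is irrational. The Fibonacci chain corresponds to $\alpha=(\sqrt5-1)/2$. For all these parameters the spectrum has zero Lebesgue measure \cite{BIST} and contains no eigenvalue \cite{DKL}. Hence it is purely singular continuous.

\begin{theorem}\label{sturm}
Fix $\lambda\ne0$ and an irrational $\alpha$, and let $c=2/(\lambda^2+4)$. For a residual set of $\theta\in\bT$, both $\omega[c]$ and $\omega[1-c]$ belong to the set $\Sigma_+$ of the Sturmian chain. In particular, the NESS does not exist for these $\theta$.
\end{theorem}

The almost Mathieu potential is $v_\theta(n)=2\lambda\cos2\pi(\theta+n\alpha)$. We assume that $\lambda>1$ and that $\alpha$ is Diophantine, that is, $\|k\alpha\|\ge c_\alpha|k|^{-s}$ for some $c_\alpha,s>0$ and all $k\ne0$. Here $\|\cdot\|$ is the distance to $\zz$. Set
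\[
L=\ln\lambda,\qquad
\delta_\pm(\theta)=\limsup_{k\to\pm\infty}\frac{-\ln\|2\theta+k\alpha\|}{|k|}.
\]
When $\|2\theta+k\alpha\|$ is small, the potential is almost symmetric about $k/2$. Thus $\delta_+$ and $\delta_-$ measure the strength of the phase resonances to the right and to the left of the sample. Jitomirskaya and Liu \cite[Theorem 1.1]{JL} proved that the spectrum is pure point if $\max\delta_\pm<L$ and purely singular continuous if $\max\delta_\pm>L$. In the first case the NESS exists by \cite{AJPP}. In the second case the answer depends on $\min\delta_\pm$.

\begin{theorem}\label{amo}
For the almost Mathieu chain with $\lambda>1$ and Diophantine $\alpha$ the following holds.
\begin{enumerate}[\rm(1)]
\item If $\delta_-<L<\delta_+$, the NESS exists and is the equilibrium state at $(\beta_r,\mu_r)$. If $\delta_+<L<\delta_-$, it exists and is the equilibrium state at $(\beta_l,\mu_l)$.
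\item If $\delta_->L$ and $\delta_+>L$, the NESS does not exist.
\item For a residual set of $\theta\in\bT$, both equilibrium states belong to $\Sigma_+$.
\end{enumerate}
\end{theorem}

So, away from the borderline $\delta_\pm=L$, the NESS exists if and only if $\min\delta_\pm<L$. For a generic phase the chain thermalizes alternately to the two reservoirs.

Let us comment on earlier work. The splitting of the absolutely continuous subspace into states that escape to the left and to the right is due to Davies and Simon \cite{DS}. Theorems \ref{main}--\ref{amo} show that it has no analogue on $\fh_\rsc$. Conditions that ensure (H) are given in \cite{GJW}. It is shown in \cite{CNWZ} that the singular subspace of $h_0$ does not contribute to the Landauer--B\"uttiker current; that work concerns the current and not the convergence of the state. Our use of Baire's theorem follows Simon \cite{S1}. The eigenfunction estimates of Section \ref{sec:eig} use the interpolation method of Jitomirskaya \cite{J} and the reflection argument of \cite{JS}, in the sharp form found in \cite{JL}. The decay theorem of \cite{JL} assumes $\max\delta_\pm<L$, so we prove the versions that we need. Estimating probabilities by truncated norms of solutions is an idea of Jitomirskaya and Last \cite{JLa}.

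We do not know whether the NESS of the Fibonacci chain exists for Lebesgue almost every phase. The critical almost Mathieu chain, $\lambda=1$, also remains open.

\section{Proofs}

\subsection{Preliminaries}

A function $F$ of $t$ tends to zero \emph{in mean} if $T^{-1}\int_0^T\|F(t)\|\,\dd t\to0$ as $T\to\infty$. We write $X\simeq Y$ if $X-Y$ is compact. We use the following standard facts; see \cite{RS} for the first three and \cite{S2} for the last.
\begin{enumerate}[(F1)]
\item (RAGE, Wiener) If $K$ is compact and $f\in\fh_\rc$, then $K\ee^{\ii th}f\to0$ in mean. For a finite complex measure, the time average of the squared modulus of its Fourier transform tends to the sum of the squared moduli of its atoms.
\item $\varphi(h)\simeq\varphi(h_0)$ for every continuous function $\varphi$.
\item (Kato--Rosenblum) The wave operator $w_-$ exists and $\Ran w_-=\fh_\rac$.
\item (Aronszajn--Donoghue) The singular part of a finite measure is carried by the set where the imaginary part of its Borel transform has an infinite boundary value. If $\delta$ is cyclic for $J$, the singular parts of the spectral measures of $J+e|\delta\rangle\langle\delta|$ for distinct $e\in\rr$ are mutually singular.
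\end{enumerate}
By (F2), $\varrho\simeq\rho_l(h)1_l+\rho_r(h)(1-1_l)$. Hence (F1) gives
\begin{equation}\label{basic}
\varrho_tf-\big(\rho_l(h)P_t+\rho_r(h)(1-P_t)\big)f\to0\quad\text{in mean},\qquad f\in\fh_\rc .
\end{equation}

We use Baire's theorem in the following form.
\begin{enumerate}[(B)]
\item Let $F_T\ge0$, $T>0$, be continuous functions on a complete metric space. If the set $\{\liminf_{T\to\infty}F_T<1/j\}$ is dense for every $j\geq1$, then $\liminf_{T\to\infty} F_T=0$ on a residual set.
\end{enumerate}
Indeed, the sets $\bigcup_{T>j}\{F_T<1/j\}$ are open and dense.

\subsection{Proof of Theorem \ref{structure}}

We first show that for all $f,g\in\fh$,
\begin{equation}\label{reduce}
\langle g,(\varrho_t-R(Q_t,\gamma_t))f\rangle\to0\quad\text{in mean}.
\end{equation}
We may assume that each of $f,g$ lies in one of the three spectral subspaces. Since $\varrho$ commutes with $h_0$,
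\[
\varrho_t=(\ee^{-\ii th}\ee^{\ii th_0})\,\varrho\,(\ee^{-\ii th_0}\ee^{\ii th}).
\]
By (F3), $\varrho_tf\to\varrho_\rac f$ for $f\in\fh_\rac$. As $\varrho_t$ is self-adjoint, this settles all cases in which $f$ or $g$ is in $\fh_\rac$. If $g\in\fh_\rpp$ and $f\in\fh_\rsc$, the vectors $\varrho\,\ee^{\ii th}g$ form a relatively compact set. So $\langle g,\varrho_tf\rangle=\langle\varrho\,\ee^{\ii th}g,\ee^{\ii th}f\rangle\to0$ in mean, by (F1). If $f,g\in\fh_\rsc$, use \eqref{basic}. If $f,g\in\fh_\rpp$, the left side of \eqref{reduce} vanishes.

Let $\widetilde\PP_T$ be the distribution of $(Q_t,\gamma_t)$ on the compact space $\cQ\times\Gamma$, with $t$ uniform in $[0,T]$. Suppose that $\widetilde\PP_{T_n}\to\widetilde\PP$, where $T_n\to\infty$. The commutator $[h,1_l]$ has finite rank. By (F1), $\langle g,[h,Q_t]f\rangle\to0$ in mean for $f,g\in\fh_\rsc$. Since $Q\mapsto|\langle g,[h,Q]f\rangle|$ is continuous, $\widetilde\PP$ is carried by $\cP\times\Gamma$. As a limit of time averages, $\widetilde\PP$ is invariant under the continuous flow
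\[
(Q,\gamma)\mapsto(\ee^{-\ii th}Q\ee^{\ii th},\gamma\gamma_t).
\]
This flow fixes the first coordinate on $\cP\times\Gamma$, and the $\gamma_t$ are dense in $\Gamma$. Therefore $\widetilde\PP=\PP\otimes\dd\gamma$ for a probability measure $\PP$ on $\cP$. The determinant in \eqref{det}, formed with $R(Q,\gamma)$, is a continuous function of $(Q,\gamma)$. So \eqref{reduce} yields
\[
\lim_{n}\bar\omega_{T_n}=\int_\cP\omega^p\,\dd\PP(p).
\]
By compactness, the theorem follows once we show that this state determines $\PP$.

On the algebra over $\fh_\rsc$, $\omega^p$ is the $\tau$-invariant quasi-free state of density $\varrho^p=\rho_r(h)+(\rho_l(h)-\rho_r(h))p$. Let $B$ be a gauge invariant polynomial in this algebra and let $A=a^*(f)a(g)$ with $f,g\in\fh_\rsc$. By Wick's rule, $\omega^p(B\tau^t(A))-\omega^p(B)\omega^p(A)$ is a finite sum of bounded terms. Each term has a factor $\langle f',\ee^{\ii th}f\rangle$ with $f'\in\fh_\rsc$ independent of $t$. So this difference tends to zero in mean. Apply this repeatedly, with dominated convergence in $p$. It follows that the state determines all the integrals
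\[
\int_\cP\prod_{j=1}^n\langle g_j,\varrho^pf_j\rangle\,\dd\PP(p),\qquad f_j,g_j\in\fh_\rsc .
\]
The operator $\rho_l(h)-\rho_r(h)$ is injective on $\fh_\rsc$. Hence the functions $p\mapsto\langle g,\varrho^pf\rangle$ separate the points of $\cP$. They form a family closed under conjugation, and the Stone--Weierstrass theorem shows that $\PP$ is determined. \qed

\subsection{Proof of Theorem \ref{main}}

Parts (1) and (2) rest on one construction. Let $\sigma$ be a compactly supported probability measure with $\sigma_\rsc\ne0$, and let $G(z)=\int(x-z)^{-1}\dd\sigma(x)$. The Herglotz representation gives $v\in\rr$ and a finite compactly supported measure $\nu\neq0$ such that
\begin{equation}\label{herglotz}
-\frac1{G(z)}=z-v+\int\frac{\dd\nu(x)}{x-z}.
\end{equation}
By (F4), $\sigma_\rsc$ is carried by a Lebesgue null set on which $|G(x+\ii0)|=\infty$, while the singular part of $\nu$ is carried by the set where $G(x+\ii0)=0$. Thus $\sigma_\rsc\perp\nu$.

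On $\cc\oplus L^2(\nu)$, let $k_0=v\oplus E$, $\delta=1\oplus0$, $\chi=0\oplus1$, and
\[
k=k_0+|\chi\rangle\langle\delta|+|\delta\rangle\langle\chi| .
\]
The vector $\delta$ is cyclic for $k$. By \eqref{herglotz} and the Schur complement formula, its spectral measure is $\sigma$.

Given a Borel function $a:\rr\to[0,1]$, consider the EBB model with
\[
\fh_l=L^2(a\nu),\qquad \fh_\cS=\cc,\qquad\fh_r=L^2((1-a)\nu),
\]
where $h_l,h_r$ are multiplication by $E$, $h_\cS=v$, and $\chi_l,\chi_r,\psi_l,\psi_r$ are all equal to $1$. The map $V(\xi\oplus u)=u\oplus\xi\oplus u$ is an isometry from $\cc\oplus L^2(\nu)$ to $\fh$, and
\[
hV=Vk,\qquad V^*1_lV=\hat a:=0\oplus a .
\]
On $(\Ran V)^\perp$ we have $h=h_0$. Below, either $V$ is unitary or $\nu$ is absolutely continuous. In both cases $V$ identifies $\fh_\rsc$ with the singular continuous subspace of $k$, which does not depend on $a$. It identifies $Q_t$ with the compression of $\ee^{-\ii tk}\hat a\,\ee^{\ii tk}$, and $\cP$ with $\{p\in L^\infty(\sigma_\rsc)\,|\,0\le p\le1\}$.

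Fix an orthonormal basis $(e_i)$ of $\fh_\rsc$, put $D(Q,Q')=\sum_{i,j}2^{-i-j}|\langle e_i,(Q-Q')e_j\rangle|$, and set
\[
F_T^p(a)=\frac1T\int_0^TD(Q_t,p)\,\dd t .
\]
The function $F_T^p$ is continuous with respect to convergence of $a$ in $L^1(\nu)$. By Theorem \ref{structure}, $\liminf_TF^p_T(a)=0$ implies $\omega^p\in\Sigma_+$.

\begin{lemma}\label{local}
Let $K\subset\rr$ be compact. Suppose that $a$ agrees $\nu$-a.e.\ on a neighbourhood of $K$ with a continuous function $b$. Then $(Q_t-b(k))f\to0$ in mean for every $f\in\fh_\rsc\cap\Ran1_K(k)$.
\end{lemma}

\begin{proof}
Let $\varphi$ be continuous, equal to $1$ on $K$, and supported in that neighbourhood. By (F2),
\[
\hat a\,\varphi(k)\simeq\hat a\,\varphi(k_0)\simeq(b\varphi)(k_0)\simeq b(k)\varphi(k).
\]
Since $f=\varphi(k)f$, the claim follows from (F1).
\end{proof}

\noindent{\bf Part (1).}
We take $a=1_B$, so that $V$ is unitary. The Borel sets $B$, modulo $\nu$-null sets, form a complete metric space with distance $\nu(B\triangle B')$. Fix $p\in\cP$, a set $B$, and $\eta>0$.

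The measure $\sigma_\rsc$ has no atoms, so indicator functions are weakly dense in $\cP$. Choose a Borel set $C$ with $D(1_C,p)<\eta$. Since $\sigma_\rsc\perp\nu$, there are $\nu$-null compact sets $K_1\subset C$ and $K_0\subset\rr\setminus C$ whose union $K$ has nearly full $\sigma_\rsc$-measure. We choose them so that
\[
\sum_j2^{-j}\|(1-1_K(k))e_j\|<\eta .
\]
Let $O_0,O_1$ be open neighbourhoods of $K_0,K_1$ with disjoint closures and with $\nu(O_0\cup O_1)<\eta$. The set $B'=(B\setminus O_0)\cup O_1$ is within distance $\eta$ of $B$. Lemma \ref{local} applies to $1_{B'}$, with $b=0$ on $O_0$ and $b=1$ on $O_1$. It gives $(Q_t-1_C)1_K(k)e_j\to0$ in mean for all $j$. Hence $\limsup_TF_T^p(1_{B'})\le2\eta$.

By (B), $\liminf_TF^p_T(1_B)=0$ for a residual set of $B$. Choose $B$ for which this holds for all $p$ in a countable dense subset of $\cP$. As $\Sigma_+$ is closed and $p\mapsto\omega^p$ is continuous, $\Sigma_+$ contains every $\omega^p$.

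\medskip\noindent{\bf Part (2).}
Let $K\subset[0,1]$ be the symmetric Cantor set with ratio $2^{-10}$, let $\kappa$ be its natural probability measure, and let $d(x)=\dist(x,K)$. For $y\in K$ and $0<r\le1$,
\begin{equation}\label{cantor}
\kappa([y-r,y+r])\ge c\,r^{1/10},\qquad|\{x\,|\,d(x)<r\}|\le Cr^{9/10}.
\end{equation}
The function $w(x)=\int|x-y|^{-9/10}\dd\kappa(y)$ is locally integrable and smooth off $K$. For $0<d\le1$ it satisfies
\[
c\,d^{-4/5}\le w\le d^{-9/10},\qquad|w^{(j)}|\le C_j\,d^{-j}w .
\]
Let $\varphi$ be a smooth function that is positive on $]-1,2[$ and zero elsewhere. Let $\sigma$ be the measure $\kappa+\varphi w\,\dd x$, normalized to have mass one.

For every real $x$ we have $\liminf_{\epsilon\downarrow0}|G(x+\ii\epsilon)|>0$. For $x\in\,]-1,2[$ this follows from the imaginary part of $G$, and for other $x$ from the real part. By (F4), $\nu$ is absolutely continuous. Its density $g=\pi^{-1}\im(-1/G(\cdot+\ii0))$ is supported in $[-1,2]$ and smooth off $K$. Near $K$,
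\[
|G(x+\ii0)|\ge c\,d^{-4/5},\qquad\Big|\frac{\dd}{\dd x}G(x+\ii0)\Big|\le Cd^{-2}.
\]
The first bound follows from $\im G\geq cw$. For the second, split $\sigma$ with a smooth cutoff supported in $[x-d/2,x+d/2]$ and equal to $1$ on the middle half of this interval. The outer part contributes $O(d^{-2})$. The inner part has a smooth density $f$ and contributes $O(\|f'\|_\infty+d\|f''\|_\infty)=O(d^{-19/10})$. It follows that $g\le Cd^{4/5}$ and $|g'|\le Cd^{-2/5}$ near $K$.

Let $\mathcal F$ be the set of functions $\Phi:[1,\infty[\,\to[0,1]$ with $|\Phi(x)-\Phi(y)|\le|\ln x-\ln y|$. It is compact and metrizable for locally uniform convergence. For $\Phi\in\mathcal F$ put $a=\Phi(\max(w,1))$ off the $\nu$-null set $K$. Then $a$ is locally Lipschitz off $K$, and $|a'|\le C/d$.

The densities $ag$ and $(1-a)g$ of $\nu_l$ and $\nu_r$ extend continuously by zero to $K$. Their derivatives off $K$ are $O(d^{-2/5})$, and so are square integrable by \eqref{cantor}. Hence both densities belong to $H^1(\rr)$, and their Fourier transforms are integrable.

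Fix $c\in[0,1]$. The functions $\Phi$ that are eventually equal to $c$ are dense in $\mathcal F$. For such $\Phi$ we have $a=c$ near $K$. Since $K$ carries $\sigma_\rsc$, Lemma \ref{local} gives $F_T^c(a)\to0$. The map $\Phi\mapsto a\in L^1(\nu)$ is continuous. By (B), there is $\Phi$ such that $\omega^c\in\Sigma_+$ for all rational $c\in[0,1]$, and hence for all $c\in[0,1]$.

\medskip\noindent{\bf Part (3).}
Let $v$ be the potential of the sample and let $\sigma$ be the spectral measure of $h$ and $\delta_0$. Put $\varphi(E)=\max(0,E(1-E))$, $f=\varphi(h)\delta_0$, and
\[
m_a(T)=\frac1T\int_0^T\|(1-1_a)\ee^{\ii th}f\|^2\,\dd t,\qquad a=l,r .
\]
The numbers $\langle h^i\delta_0,h^j\delta_0\rangle$ and $\langle h^i\delta_0,1_ah^j\delta_0\rangle$ are polynomials in $v$ and in the moments of $\nu_l,\nu_r$. By polynomial approximation, $\sigma$ and $m_a(T)$ depend continuously on $(\nu_l,\nu_r,v)$. Let $O_{a,j}$ be the set of pairs $(\nu_l,\nu_r)$ for which there is $T>j$ with $m_a(T)<1/j$ for all samples with $M\le j$ and $\|v\|_\infty\le j$. By compactness of this family of samples, $O_{a,j}$ is open.

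We claim that $O_{r,j}$ contains every pair in which $\nu_l$ has finite support and $\nu_r$ is absolutely continuous with density bounded below on $[0,1]$. These pairs are dense. Let $u_l\oplus u\oplus u_r$ be an eigenvector of $h$ with eigenvalue $E\in\,]0,1[$. The equation $(x-E)u_r(x)=-u(M)$ forces $u(M)=0$ and $u_r=0$. The difference equation in the sample then gives $u=0$. So $\sigma_f=\varphi^2\sigma$ has no atoms.

Now $1-1_r$ has finite rank $n$, and $m_r(T)$ is the trace of its product with the time average of $|\ee^{\ii th}f\rangle\langle\ee^{\ii th}f|$. Computing the Hilbert--Schmidt norm of this average gives
\[
m_r(T)^2\le n\iint\min\Big(1,\frac4{T^2(x-y)^2}\Big)\,\dd\sigma_f(x)\,\dd\sigma_f(y).
\]
The right side is continuous in $v$ and decreases to zero as $T\to\infty$. By Dini's theorem the convergence is uniform for $\|v\|_\infty\le j$. This proves the claim. The same argument, with the two ends of the sample exchanged, shows that $O_{l,j}$ is dense.

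The pairs that lie in all $O_{a,j}$ and satisfy $\operatorname{supp}\nu_l=[0,1]$ form a residual set. Take such a pair and any sample. Then $m_r(T_j)\to0$ and $m_l(T_j')\to0$ along two sequences tending to infinity. Since $|\langle\delta_0,\ee^{\ii th}f\rangle|\le\|(1-1_r)\ee^{\ii th}f\|$, Wiener's theorem shows that $\varphi\sigma$ has no atoms. Thus $f\in\fh_\rc$. By \eqref{basic}, the time average of $\varrho_tf$ tends to $\rho_r(h)f$ along $T_j$ and to $\rho_l(h)f$ along $T_j'$.

If the NESS exists, these two vectors coincide. Then $f=0$, that is, $\sigma(]0,1[)=0$. So the Borel transform $G$ of $\sigma$ is real and analytic on $]0,1[$, and $-1/G$ is real and meromorphic there. By the Schur complement formula, $-1/G$ is the sum of the Borel transform of $\nu_l$ and another Herglotz function. Hence $\nu_l$ is discrete in $]0,1[$, which contradicts $\operatorname{supp}\nu_l=[0,1]$. \qed

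\subsection{Proof of Theorem \ref{sturm}}

We first compute the NESS at the phases $\theta=k\alpha$, $k\in\zz$. Since $\alpha$ is irrational,
\[
v_0(-1)=\lambda,\qquad v_0(0)=0,\qquad v_0(-1-n)=v_0(n)\quad(n\ge1).
\]
Identify $\ell^2(\zz)$ with $\cc^2\otimes\ell^2(\zz_+)$, where $\zz_+=\{0,1,\dots\}$, by $\delta_{-1-n}=e_1\otimes\delta_n$ and $\delta_n=e_2\otimes\delta_n$. Let $J$ be the half-line operator with potential $v_0$. The Hamiltonian at $\theta=0$ becomes
\[
h=1\otimes J+\begin{bmatrix}\lambda&1\\1&0\end{bmatrix}\otimes|\delta_0\rangle\langle\delta_0| .
\]
The $2\times2$ matrix has eigenvalues $z_\pm=(\lambda\pm\sqrt{\lambda^2+4})/2$ and eigenvectors $(z_\pm,1)$. In the corresponding orthonormal basis,
\[
h=J_+\oplus J_-,\qquad J_\pm=J+z_\pm|\delta_0\rangle\langle\delta_0| .
\]
The squared components of $e_1$ in this basis are $c_\pm=z_\pm^2/(1+z_\pm^2)$, and those of $e_2$ are $1-c_\pm$. From $z_+z_-=-1$ and $z_++z_-=\lambda$ we get
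\[
c_++c_-=1,\qquad 2c_+c_-=\frac2{\lambda^2+4}=c .
\]

The spectrum of $h$ is purely singular continuous. By (F4), the spectral measures of $J_+$ and $J_-$ are mutually singular. So every $p\in\cP$ is block diagonal. On the other hand, $1_l=|e_1\rangle\langle e_1|\otimes1$, so the diagonal blocks of $Q_t$ are the constants $c_\pm$ for all $t$. By Theorem \ref{structure}, $\PP_T$ converges to the point mass at $p=c_+\oplus c_-$. The NESS therefore exists and is quasi-free, with density
\[
\varrho_\infty=\bigoplus_\pm\big(c_\pm\rho_l(J_\pm)+(1-c_\pm)\rho_r(J_\pm)\big).
\]

The chain with phase $k\alpha$ has potential $v_0(\cdot+k)$. After translation it is the chain just considered, with $1_l$ changed by an operator of finite rank. By (F1), this does not affect the limit of $\PP_T$. So its NESS $\omega_{+,k}$ is quasi-free, and its density has matrix elements $\langle\delta_{n+k},\varrho_\infty\delta_{n'+k}\rangle$. For fixed $n,n'$ and large positive $k$ these are equal to
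\[
\sum_\pm(1-c_\pm)\big\langle\delta_{n+k},\big(c_\pm\rho_l(J_\pm)+(1-c_\pm)\rho_r(J_\pm)\big)\delta_{n'+k}\big\rangle .
\]
Approximate $\rho_l,\rho_r$ by polynomials. Since the sites $n+k$, $n'+k$ are far from the boundary, we may then replace $J_\pm$ by $h$, with an error that tends to zero as $k\to\infty$. The coefficient of $\rho_l(h)$ becomes $2c_+c_-=c$, and that of $\rho_r(h)$ becomes $1-c$. For $k\to-\infty$ the weights $1-c_\pm$ are replaced by $c_\pm$, which exchanges $c$ and $1-c$.

Fix a metric for the weak-$*$ topology on states, and indicate the phase by a subscript. We have shown that
\[
\lim_{k\to\infty}\dist\big(\omega_{+,k},\omega_{k\alpha}[c]\big)=0,\qquad
\lim_{k\to-\infty}\dist\big(\omega_{+,k},\omega_{k\alpha}[1-c]\big)=0 .
\]
Each $v_\theta(n)$ is right continuous in $\theta$. Hence so are $\bar\omega_{T,\theta}$ and $\omega_\theta[c]$. It follows that the set
\[
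\bigcup_{T>j}\big\{\theta\,\big|\,\dist(\bar\omega_{T,\theta},\omega_\theta[c])<1/j\big\}
\]
contains an open interval with left endpoint $k\alpha$ for every large $k$. So it contains a dense open set. The same holds for $1-c$. Intersecting over $j$ proves the first claim. Since $c<1/2$, the two states are different. \qed

\subsection{Eigenfunctions of the almost Mathieu operator}\label{sec:eig}

In this subsection we fix an energy $E$ in the spectrum and a real solution of $hu=Eu$ with
\begin{equation}\label{poly}
u(0)=1,\qquad|u(n)|\le C(1+|n|).
\end{equation}
The integer $N$ is large. The terms $o(N)$ may depend on $\lambda,\alpha,\theta,E,C$ and on a fixed small number $\eta>0$, but are uniform in all other variables.

The Lyapunov exponent equals $L$ on the spectrum \cite{BJ}, and the corresponding upper bound is uniform in the phase \cite{F}. Thus the transfer matrix across any $n=O(N)$ consecutive sites has norm at most $\ee^{Ln+o(N)}$. The same bound holds for its entries, which are determinants of restrictions of $E-h$ to intervals.

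For $n=2w+1$, let $D(x)$ be the determinant of $E-h$ restricted to $[x-w,x+w]$. If $y$ lies in this interval, Cramer's rule expresses $D(x)u(y)$ through the values of $u$ at the two sites $x\pm(w+1)$, and gives
\begin{equation}\label{cramer}
|D(x)|\,|u(y)|\le\ee^{Ln+o(N)}\max_{y'=x\pm(w+1)}\ee^{-L|y'-y|}|u(y')| .
\end{equation}

\begin{lemma}\label{interp}
Let $X\subset[-3N,3N]$ be a set of $n+1$ integers that is a union of at most two intervals. Let $r$ be the minimum of $\|2\theta+(x+x')\alpha\|$ over distinct $x,x'\in X$. Then $|D(x)|\ge r\,\ee^{Ln-o(N)}$ for some $x\in X$.
\end{lemma}

\begin{proof}
We may assume $r>0$. The determinant $D(x)$ is an even trigonometric polynomial of degree $n$ in $\theta+x\alpha$. Hence it is a polynomial of degree $n$ in $t_x=\cos2\pi(\theta+x\alpha)$, with leading coefficient of modulus $(2\lambda)^n$. Lagrange interpolation gives
\begin{equation}\label{lagrange}
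(2\lambda)^n\le\sum_{x\in X}\frac{|D(x)|}{\prod_{x'\ne x}|t_x-t_{x'}|},
\end{equation}
where $2|t_x-t_{x'}|=|2\sin\pi(2\theta+(x+x')\alpha)|\cdot|2\sin\pi(x-x')\alpha|$.

The function $f(t)=\max(\ln|2\sin\pi t|,-(s+1)\ln N)$ is at most $\ln2$, has non-negative mean, and has variation $O(\ln N)$. For Diophantine $\alpha$, any $\ell$ consecutive points of an orbit have discrepancy $O(\ell^{-b})$ for some $b>0$ \cite{KN}. By Koksma's inequality, $\sum_{x'\in X}f(t+x'\alpha)\ge-o(N)$ uniformly in $t$. By the Diophantine condition, the truncation in $f$ affects at most one term of this sum. For the second sine this is the term $x'=x$, which is absent from the product. For the first sine, every factor is at least $r$. Therefore
\[
\prod_{x'\ne x}|t_x-t_{x'}|\ge2^{-n}r\,\ee^{-o(N)},
\]
and \eqref{lagrange} gives the claim.
\end{proof}

\begin{lemma}\label{decay}
Let $k$ minimize $\|2\theta+k\alpha\|$ over $|k|\le6N$. Then
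\[
|u(y)|\le\ee^{-L\dist(y,\{0,k\})+o(N)}\qquad\text{for }|y|\le N .
\]
\end{lemma}

\begin{proof}
For $j\ne k$ with $|j|\le6N$ we have $\|2\theta+j\alpha\|\ge\frac12\|(j-k)\alpha\|\ge\ee^{-o(N)}$. Fix a small $\eta>0$ and put $w=4\lfloor\eta N\rfloor$.

Let $|y|\le2N$ and $\dist(y,\{0,k\})>8w$. One of the two points $0,y$ is at distance more than $4w$ from $k/2$. Take the $3w/2+1$ consecutive integers centred at that point. Take also the $w/2+1$ consecutive integers that lie next to the other point, on its side away from $k/2$. These two intervals form a set $X$ of $n+1=2w+2$ integers, each within $3w/4$ of $0$ or of $y$.

Each interval lies strictly on one side of $k/2$. A sum of two elements from different intervals is within $2w$ of $y$. So no sum of two elements of $X$ equals $k$. By Lemma \ref{interp}, $|D(x)|\ge\ee^{Ln-o(N)}$ for some $x\in X$. If $x$ were within $3w/4$ of $0$, then \eqref{cramer} at the site $0$ and \eqref{poly} would give $1\le\ee^{-Lw/4+o(N)}$, which is false. So $x$ is within $3w/4$ of $y$, and \eqref{cramer} gives
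\[
|u(y)|\le\ee^{-L|y'-y|+o(N)}|u(y')|\quad\text{for some $y'$ with } w/4\le|y'-y|\le2w .
\]

Now start from $|y|\le N$. Iterate this inequality until the total length of the steps is at least $\dist(y,\{0,k\})-8w$. Before that, the current point satisfies the two conditions imposed above. The number of steps is $O(1/\eta)$. Using \eqref{poly} at the last point, we obtain the claim with an extra factor $\ee^{8Lw}\leq \ee^{32L\eta N}$. Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{oneside}
If $\delta_-<L$, then $u(y)$ decays exponentially as $y\to-\infty$.
\end{lemma}

\begin{proof}
Let $\eta=(L-\delta_-)/20$. Suppose that $|u(y)|\ge\ee^{-\eta|y|}$ along a sequence $y\to-\infty$. Apply Lemma \ref{decay} with $N=4|y|$. It gives
\begin{equation}\label{near}
L|y-k|\le\eta|y|+o(N).
\end{equation}
In particular $k\to-\infty$, and $w=|k|$ lies between $0.9|y|$ and $1.1|y|$. Let $X$ consist of $2w+2$ consecutive integers within distance $w+1$ of $k/2$. By Lemma \ref{interp} and the choice of $k$, some $x\in X$ satisfies
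\[
|D(x)|\ge\ee^{Ln-\delta_-w-o(N)} .
\]
The two sites $y'=x\pm(w+1)$ lie in $[-N,N]$, so Lemma \ref{decay} applies to them.

If $x\ge k/2$, then $|x|\le w/2+1$. So $|y'|\ge w/2$, and hence $|y'|+\dist(y',\{0,k\})\ge w$. Inequality \eqref{cramer} at the site $0$ gives $|D(x)|\le\ee^{Ln-Lw+o(N)}$.

If $x<k/2$, then $|x-k|\le w/2+1$. In the same way, $|y'-k|+\dist(y',\{0,k\})\ge w$. Inequality \eqref{cramer} at the site $y$, together with \eqref{near}, gives $|D(x)|\le\ee^{Ln-Lw+2\eta|y|+o(N)}$.

In both cases $(L-\delta_-)w\le2\eta|y|+o(N)$. This contradicts the choice of $\eta$.
\end{proof}

For the next lemma, assume $\delta_+>L$ and fix $\delta$ with $L<\delta<\min(\delta_+,2L)$. Let $m\to\infty$ along a sequence such that $\|2\theta+m\alpha\|\le\ee^{-\delta m}$. By the Diophantine condition, for $N=5m$ and $m$ large the minimizer in Lemma \ref{decay} is $k=m$. Thus
\begin{equation}\label{twopeaks}
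|u(y)|\le\ee^{-L\dist(y,\{0,m\})+o(m)},\qquad|y|\le5m .
\end{equation}
Fix $0<\eta<\min(1/4,(\delta-L)/2L)$ and put $\ell=\lfloor\eta m\rfloor$. For an interval $I$, write $S(I)=\sum_{y\in I}u(y)^2$.

\begin{lemma}\label{mirror}
$S([-\ell,m+\ell])=2S([-\ell,\ell])+o(1)$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Let $\tilde u(y)=u(m-y)$. Since $|v_\theta(y)-v_\theta(m-y)|\le C\ee^{-\delta m}$, the function $\tilde u$ solves $h\tilde u=E\tilde u$ on $[-3m,m]$ up to an error of size $\ee^{-\delta m+o(m)}$. The increments of the Wronskian
\[
W(y)=u(y+1)\tilde u(y)-u(y)\tilde u(y+1)
\]
obey the same bound. By \eqref{twopeaks}, so does $W(-3m)$. Therefore $|W(j)|\le\ee^{-\delta m+o(m)}$ at $j=\lfloor m/2\rfloor$.

If $m$ is odd, $W(j)=(u(j+1)-u(j))(u(j+1)+u(j))$. If $m$ is even, $W(j)=u(j)(u(j+1)-u(j-1))$. In each case one of the two factors has modulus at most $|W(j)|^{1/2}$. It follows that, for a suitable sign, $u\pm\tilde u$ is $O(|W(j)|^{1/2})$ at both $j$ and $j+1$. When the small factor is $u(j)$, we use here that $u(j+1)+u(j-1)=(E-v_\theta(j))u(j)$.

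Propagating from $j$ with the transfer matrices gives
\[
|u(y)\pm\tilde u(y)|\le\ee^{L(m/2+\ell)-\delta m/2+o(m)},\qquad|y|\le\ell .
\]
This is exponentially small in $m$, by the choice of $\eta$. So $S([m-\ell,m+\ell])=S([-\ell,\ell])+o(1)$. Finally, $S([\ell+1,m-\ell-1])=o(1)$ by \eqref{twopeaks}.
\end{proof}

\subsection{Proof of Theorem \ref{amo}}

In Parts (1) and (2), $\fh=\fh_\rsc$ by \cite{JL}, so $Q_t=P_t$. The reflection $n\mapsto-n$ changes $\theta$ into $-\theta$. It exchanges $\delta_+$ with $\delta_-$, and $1_l$ with $1_r$.

We first express the probability of being on the left through eigenfunctions. Let $\sigma$ be the spectral measure of $\delta_0$. Let $u_E(n)$ be the density, with respect to $\sigma$, of the spectral measure of the pair $\delta_0,\delta_n$. Then $\int u_E(n)^2\dd\sigma(E)\le1$. Hence, for $\sigma$-a.e.\ $E$, $u_E$ is a real solution of $hu=Eu$ that satisfies \eqref{poly}. For $f\in\ell^1(\zz)$,
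\[
\langle\delta_0,\ee^{-\ii th}f\rangle=\int\ee^{-\ii tE}\sum_nu_E(n)f(n)\,\dd\sigma(E),
\]
and the sum over $n$ has norm at most $\|f\|$ in $L^2(\sigma)$. We apply this to $f=1_l\ee^{\ii th}\delta_0$, whose $\ell^1$ norm is $O(1+t)$, and integrate over $t$. This gives
\begin{equation}\label{abel}
A(\epsilon):=\epsilon\int_0^\infty\ee^{-\epsilon t}\langle\delta_0,P_t\delta_0\rangle\,\dd t=\int q_\epsilon(E)\,\dd\sigma(E),
\end{equation}
where
\[
q_\epsilon(E)=\sum_{n<0}u_E(n)g(n),\qquad g=\ii\epsilon\,(h-E+\ii\epsilon)^{-1}\delta_0 .
\]
Moreover $\|q_\epsilon\|_{L^2(\sigma)}\le1$. So a linear combination of the $q_\epsilon$ with fixed coefficients that tends to zero $\sigma$-a.e.\ also tends to zero in $L^1(\sigma)$. The vector $g$ decays exponentially and satisfies
\begin{equation}\label{quasi}
\|g\|\le1,\qquad(h-E)g=\ii\epsilon(\delta_0-g).
\end{equation}

\medskip\noindent{\bf Part (1).}
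Let $\delta_-<L<\delta_+$. By Lemma \ref{oneside}, $1_lu_E\in\ell^2$ for $\sigma$-a.e.\ $E$. As $\epsilon\downarrow0$, $\|g\|^2\to\sigma(\{E\})=0$. Hence $|q_\epsilon(E)|\le\|1_lu_E\|\,\|g\|\to0$, and so $A(\epsilon)\to0$. The integrand in \eqref{abel} is non-negative, so $\langle\delta_0,P_t\delta_0\rangle\to0$ in mean.

The numbers $\delta_\pm$ do not change under $\theta\mapsto\theta+\alpha$. A translation changes $1_l$ only by an operator of finite rank. By (F1), $\langle\delta_j,P_t\delta_j\rangle\to0$ in mean for every $j$. So $\PP_T$ converges to the point mass at $0$, and the NESS is $\omega[0]$ by Theorem \ref{structure}. The other case follows by reflection.

\medskip\noindent{\bf Part (2).}
Let $m$ and $\ell$ be as in Lemma \ref{mirror}; they do not depend on $E$. We compare $q_\epsilon$ at two time scales, one before and one after the particle has tunnelled to the site $m$. Consider the following two choices of $\epsilon$, of integers $a<0<b$, and of an interval $I$:
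\[
\begin{array}{llll}
\epsilon_1=\ee^{-Lm/4},\quad&a=-\lfloor m/2\rfloor,\quad&b=\lfloor m/2\rfloor,\quad&I=[-\ell,\ell];\\[1mm]
\epsilon_2=\ee^{-2Lm},&a=-3m,&b=4m,&I=[-\ell,m+\ell].
\end{array}
\]
Fix $E$ for which $u=u_E$ satisfies \eqref{poly}. Call a quantity \emph{negligible} if it is exponentially small in $m$. By \eqref{twopeaks}, the following are negligible for both choices:
\begin{itemize}
\item the values of $u/\epsilon$ at $a$, $a+1$, $b$ and $b+1$;
\item the values of $u$ on $[a,b]\setminus I$;
\item the numbers $\epsilon\,\ee^{L|n|}$, $n\in I$.
\end{itemize}

Let $W(n)=u(n)g(n+1)-u(n+1)g(n)$. By \eqref{quasi},
\begin{equation}\label{green}
W(n)-W(n-1)=\ii\epsilon\,u(n)\big(\delta_0(n)-g(n)\big),
\end{equation}
and $W(n)\to0$ as $n\to-\infty$. Both $W(a)/\epsilon$ and $W(b)/\epsilon$ are negligible. Summing \eqref{green}, we find that
\[
\sum_{n\le a}u(n)g(n)\qquad\text{and}\qquad\sum_{a<n\le b}u(n)g(n)-1
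\]
are negligible, and that $|W(0)|\le\epsilon\,\ee^{o(m)}$.

The function $g-g(0)u$ vanishes at $0$ and equals $W(0)$ at $1$. By \eqref{quasi}, it solves the eigenvalue equation with an error at most $2\epsilon$. So its modulus at $n\in I$ is at most $\epsilon\,\ee^{L|n|+o(m)}$, which is negligible. Consequently, up to negligible errors,
\[
g(0)\,S(I)=1,\qquad q_\epsilon(E)=g(0)\,S([-\ell,-1]).
\]
Thus $q_\epsilon(E)=S([-\ell,-1])/S(I)+o(1)$. Since $S([-\ell,\ell])\ge1$, Lemma \ref{mirror} gives
\[
q_{\epsilon_1}(E)-2q_{\epsilon_2}(E)\to0
\]
for $\sigma$-a.e.\ $E$. By \eqref{abel}, $A(\epsilon_1)-2A(\epsilon_2)\to0$ as $m\to\infty$.

Suppose that the NESS exists. By Theorem \ref{structure}, the time average of $\langle\delta_0,P_t\delta_0\rangle$ has a limit $\bar p$. Then $A(\epsilon)\to\bar p$ as $\epsilon\downarrow0$, so $\bar p=2\bar p$ and $\bar p=0$. By (F1), the corresponding average with $1_r$ in place of $1_l$ tends to $1-\bar p$. Since $\delta_->L$, the reflected argument gives $1-\bar p=0$. This is a contradiction.

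\medskip\noindent{\bf Part (3).}
We construct a phase with $\delta_-=0$ and $\delta_+\ge2L$. Let
\[
I_j=\{x\in\bT\,|\,\|x+m_j\alpha\|\le\ee^{-2Lm_j}\},
\]
starting from a large $m_1$. By the discrepancy bound used in Lemma \ref{interp}, there is a constant $C$ such that we can always choose $m_{j+1}\in[2m_j,\ee^{Cm_j}]$ with $I_{j+1}\subset I_j$. Take $2\theta\in\bigcap_jI_j$. Then $\delta_+\ge2L$.

For large negative $k$, let $j$ be the smallest index with $|k|\le\ee^{Lm_j/s}$. Then
\[
\|2\theta+k\alpha\|\ge\|(k-m_j)\alpha\|-\ee^{-2Lm_j}\ge\tfrac12c_\alpha(|k|+m_j)^{-s}.
\]
Since $m_j\le\ee^{Cm_{j-1}}\le|k|^{Cs/L}$, this gives $\delta_-=0$.

By Part (1), the NESS is $\omega[0]$ on the dense set of phases $\theta+\alpha\zz$, and it is $\omega[1]$ on the dense set $-\theta+\alpha\zz$. For $c\in\{0,1\}$, the function $\dist(\bar\omega_T,\omega[c])$ depends continuously on the phase. The claim follows from (B). \qed

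\begin{thebibliography}{CNWZ}
\small

\bibitem[AJPP]{AJPP} Aschbacher, W., Jak\v si\'c, V., Pautrat, Y., Pillet, C.-A.: Transport properties of quasi-free fermions. J. Math. Phys. {\bf48}, 032101 (2007).

\bibitem[BIST]{BIST} Bellissard, J., Iochum, B., Scoppola, E., Testard, D.: Spectral properties of one-dimensional quasi-crystals. Commun. Math. Phys. {\bf125}, 527--543 (1989).

\bibitem[BJ]{BJ} Bourgain, J., Jitomirskaya, S.: Continuity of the Lyapunov exponent for quasiperiodic operators with analytic potential. J. Stat. Phys. {\bf108}, 1203--1218 (2002).

\bibitem[BJLP]{BJLP} Bruneau, L., Jak\v si\'c, V., Last, Y., Pillet, C.-A.: What is the absolutely continuous spectrum? arXiv:1602.01893.

\bibitem[BJP]{BJP} Bruneau, L., Jak\v si\'c, V., Pillet, C.-A.: Landauer--B\"uttiker formula and Schr\"odinger conjecture. Commun. Math. Phys. {\bf319}, 501--513 (2013). arXiv:1201.3190.

\bibitem[CNWZ]{CNWZ} Cornean, H.D., Neidhardt, H., Wilhelm, L., Zagrebnov, V.A.: The Cayley transform applied to non-interacting quantum transport. J. Funct. Anal. {\bf266}, 1421--1475 (2014).

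\bibitem[DKL]{DKL} Damanik, D., Killip, R., Lenz, D.: Uniform spectral properties of one-dimensional quasicrystals, III. $\alpha$-continuity. Commun. Math. Phys. {\bf212}, 191--204 (2000).

\bibitem[DS]{DS} Davies, E.B., Simon, B.: Scattering theory for systems with different spatial asymptotics on the left and right. Commun. Math. Phys. {\bf63}, 277--301 (1978).

\bibitem[F]{F} Furman, A.: On the multiplicative ergodic theorem for uniquely ergodic systems. Ann. Inst. H. Poincar\'e Probab. Statist. {\bf33}, 797--815 (1997).

\bibitem[GJW]{GJW} Grech, P., Jak\v si\'c, V., Westrich, M.: The spectral structure of the electronic black box Hamiltonian. Lett. Math. Phys. {\bf103}, 1135--1147 (2013).

\bibitem[J]{J} Jitomirskaya, S.: Metal-insulator transition for the almost Mathieu operator. Ann. of Math. {\bf150}, 1159--1175 (1999).

\bibitem[JL]{JL} Jitomirskaya, S., Liu, W.: Universal reflective-hierarchical structure of quasiperiodic eigenfunctions and sharp spectral transition in phase. J. Eur. Math. Soc. {\bf26} (2024). arXiv:1802.00781.

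\bibitem[JLa]{JLa} Jitomirskaya, S., Last, Y.: Power-law subordinacy and singular spectra, I. Half-line operators. Acta Math. {\bf183}, 171--189 (1999).

\bibitem[JLP]{JLP} Jak\v si\'c, V., Landon, B., Pillet, C.-A.: Entropic fluctuations in XY chains and reflectionless Jacobi matrices. Ann. Henri Poincar\'e {\bf14}, 1775--1800 (2013). arXiv:1209.3675.

\bibitem[JS]{JS} Jitomirskaya, S., Simon, B.: Operators with singular continuous spectrum, III. Almost periodic Schr\"odinger operators. Commun. Math. Phys. {\bf165}, 201--205 (1994).

\bibitem[KN]{KN} Kuipers, L., Niederreiter, H.: {\em Uniform Distribution of Sequences.} Wiley, New York (1974).

\bibitem[N]{N} Nenciu, G.: Independent electron model for open quantum systems: Landauer--B\"uttiker formula and strict positivity of the entropy production. J. Math. Phys. {\bf48}, 033302 (2007).

\bibitem[RS]{RS} Reed, M., Simon, B.: {\em Methods of Modern Mathematical Physics, III. Scattering Theory.} Academic Press, New York (1979).

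\bibitem[Ru]{Ru} Ruelle, D.: Natural nonequilibrium states in quantum statistical mechanics. J. Stat. Phys. {\bf98}, 57--75 (2000).

\bibitem[S1]{S1} Simon, B.: Operators with singular continuous spectrum, I. General operators. Ann. of Math. {\bf141}, 131--145 (1995).

\bibitem[S2]{S2} Simon, B.: {\em Trace Ideals and Their Applications,} second edition. AMS, Providence (2005).

\end{thebibliography}
\end{document}
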